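# Dynamic conductance in quantum Hall systems: exact limits at arbitrary frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which admittances a quantized Hall sample can have at a given frequency, if its static electrochemical capacitances and densities of states are prescribed and its electrostatics is otherwise arbitrary. For an edge channel facing a gate we obtain the complete answer in closed form at every frequency. The transmission phase fills an interval, with local screening at the lower end and a comb-shaped gate combined with a floating electrode at the upper end. We also solve the problem for the Corbino disc and the Hall bar, provided that an equipotential surface separates the two edges. For any number of coupled channels we confine the spectrum of the plasmon scattering matrix to an explicit arc and give conditions under which its ends are reached. In particular, we find the exact range of the quantum inductance.

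## 1. Introduction

The subject of this work is the ac response of a conductor on a Hall plateau at frequencies which need not be small compared to the inverse transit times. Büttiker and Christen [1], extending their theory of the emittance [2] and the theory of the mesoscopic capacitor [3], expressed the admittance to second order in frequency through the static electrochemical capacitance matrix. They gave each edge channel a single potential and named the internal dynamics of the channels as the next problem.

It has since become standard to relate the admittance to the scattering matrix of plasmons [4–6]. This matrix has been calculated for particular interactions: local capacitances [7,8], spatially uniform potentials [9,10], and the Coulomb kernel of a straight edge below a gate [11]. Glattli and Roulleau [12] have recently connected the uniform and local models within the scattering approach. For a capacitor with a uniform potential, the third order in frequency defines a quantum inductance [13].

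These models disagree at higher frequencies even if their static parameters coincide. Closest to our question is the work of Cabart et al. [9], who use passivity to constrain the transmission amplitude of a single channel. They also argue that the plasmon velocity should interpolate between its static value and the Fermi velocity. To our knowledge, the range of responses which electrostatics actually permits has not been determined.

In the following we fix only the input of Ref. [1], namely the static capacitances and the densities of states, and admit all geometries of gates, floating electrodes and dielectrics. We reduce this problem to a channel with two electrodes, which we optimize exactly. The tools are classical: the Schur test, Dirichlet bracketing, and the monotonicity of eigenvalues. The optimization is in the spirit of Krein's problem for the frequencies of a loaded string [14]. We work in linear response with a linear edge dispersion and self-consistent Hartree screening. As in Ref. [1], the contacts are ideal and carriers do not scatter between channels.

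## 2. Finite-frequency admittance

### 2.1 Transport along edge channels

Consider $M$ edge channels, each running from a contact to a contact, with all gates at zero voltage. We put $\sigma=e^2/h$ and take the time dependence $e^{-i\omega t}$ with $\omega>0$. A point on channel $j$ is labeled by the time of flight $x\in[0,\tau_j]$ from the injecting contact. The density of states of the channel, multiplied by $e^2$, is then $D_j=\sigma\tau_j$.

Let $V_j(x)$ be the local electrochemical voltage and $U_j(x)$ the electric potential. The current is $\sigma V_j$, and the charge in $dx$ is $\sigma(V_j-U_j)\,dx$. The continuity equation reads

$$
V'=i\omega(V-U)=i\omega KV .\tag{1}
$$

The first equality is the equation of motion of both the scattering approach and the bosonic theory [9,12]. The second defines the screening operator $K$, which is shown below to be bounded and self-adjoint for $\langle V,\tilde V\rangle=\sum_j\int V_j^*\tilde V_j\,dx$.

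Solutions $V$ and $\tilde V$ belonging to two such operators satisfy

$$
\sum_j\big[V_j^*\tilde V_j\big]_0^{\tau_j}=i\omega\,\langle V,(\tilde K-K)\tilde V\rangle .\tag{2}
$$

Hence a solution with zero input also has zero output. A nonzero solution of this kind is called a bound state. The operator $d/dx-i\omega K$ without boundary conditions has Fredholm index $M$, and its cokernel consists of the bound states. Every input therefore has a solution, and $V_k(\tau_k)=\sum_lS_{kl}V_l(0)$ defines a unitary matrix $S$. The admittance is [6]

$$
G_{\alpha\beta}=\sigma\sum_{kl}\big(\Delta_{k\alpha}\delta_{kl}-\Delta_{\alpha k}S_{kl}\big)\Delta_{l\beta}.\tag{3}
$$

Here $\Delta_{k\alpha}=1$ if contact $\alpha$ feeds channel $k$, and $\Delta_{\alpha k}=1$ if it collects that channel. Otherwise these quantities vanish. For a single gate, the remaining row and column follow from current conservation and gauge invariance.

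We measure the static electrochemical capacitances in units of time,

$$
c_{jk}=C_{\mu,jk}/\sigma=\langle 1_j,K1_k\rangle ,\tag{4}
$$

where $1_j$ equals one on channel $j$ and zero elsewhere. In this notation the result of Ref. [1] is $S=1+i\omega c-\omega^2c^2/2+O(\omega^3)$.

### 2.2 Screening properties: arbitrary geometry

Each channel occupies a thin tube. Let $dn$ be $h$ times the density of states in a volume element, so that the slice $dx$ of a tube has weight $dx$. The Poisson equation states that the potential $\Phi(\mathbf r)$ minimizes

$$
W(\Phi,\Phi)+\int|V-\Phi|^2dn,\qquad W(\Psi,\Phi)=\frac1\sigma\int\varepsilon\,\nabla\Psi^*\!\cdot\nabla\Phi\;d^3r .\tag{5}
$$

Admissible functions vanish on the gates and are constant on each floating electrode. The potential at infinity is free, which enforces overall neutrality.

We include the limiting cases in which $W$ describes an ideal network of capacitors, with zero and infinite capacitances allowed. The discrete and local models are of this type. Our bounds hold for all samples, and ideal networks serve to show that they are reached.

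Write $A(\Psi,\Phi)=W(\Psi,\Phi)+\int\Psi^*\Phi\,dn$. The minimizer obeys

$$
A(\Psi,\Phi)=\int\Psi^*V\,dn\quad\text{for all admissible }\Psi .\tag{6}
$$

Its average over a slice is $U=\Pi V$, and $K=1-\Pi$. By Eq. (6), $\Pi$ is self-adjoint and $\langle V,\Pi V\rangle=A(\Phi,\Phi)\ge0$. Moreover, $\langle V,KV\rangle$ is the minimum of (5). Thus $0\le K\le1$.

If $0\le V\le1$, truncating $\Phi$ to $[0,1]$ cannot increase (5), so $0\le\Phi\le1$. This maximum principle shows that the kernel of $\Pi$ is nonnegative.

Our reference system is a single channel with the operator

$$
K[\gamma,\eta]\,V=\gamma V+\eta\,(V-g),\qquad g=\frac{\int\eta V\,dx}{\int\eta\,dx},\tag{7}
$$

where $\gamma(x),\eta(x)\ge0$ and the second term is absent if $\eta=0$. For $\gamma+\eta\le1$ this is an ideal network. A fraction $\gamma$ of each slice is perfectly screened by the gate, a fraction $\eta$ is perfectly screened by one floating electrode at potential $g$, and the rest has no capacitance.

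**Comparison for any sample.** Put $\eta_j=\Pi_{jj}1$ and $\gamma_j=1-\eta_j$, so that $\int\gamma_j\,dx=c_{jj}$. The Schwarz inequality, applied once to the positive operator $\Pi_{jj}$ and once to its nonnegative kernel, gives

$$
\frac{|\int\eta_jV_j|^2}{\int\eta_j}\le\langle V_j,\Pi_{jj}V_j\rangle\le\int\eta_j|V_j|^2 .
$$

For $j\ne k$ and any positive numbers $w_j$, the nonnegative kernel also gives

$$
2|\langle V_j,\Pi_{jk}V_k\rangle|\le\frac{w_k}{w_j}\int(\Pi_{jk}1)|V_j|^2+\frac{w_j}{w_k}\int(\Pi_{kj}1)|V_k|^2 .
$$

With $f_j=\sum_{k\ne j}(w_k/w_j)\,\Pi_{jk}1$ we obtain

$$
\bigoplus_j(\gamma_j-f_j)\;\le\;K\;\le\;\bigoplus_jK[\gamma_j+f_j,\eta_j],\qquad\int f_j\,dx=\sum_{k\neq j}|c_{jk}|\frac{w_k}{w_j}.\tag{8}
$$

**Comparison for separated channels.** We say that real static voltages $w_j\neq0$ *separate* the channels if the tubes lie in disjoint regions $\Omega_j$ on whose boundaries the resulting potential $\Phi$ vanishes. In a network, such a boundary may pass between the plates of a capacitor.

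Let $\Phi_j$ equal $\Phi/w_j$ in $\Omega_j$ and zero outside, and let $\tilde\eta_j$ be its slice average. The maximum principle in $\Omega_j$ gives $0\le\tilde\eta_j\le1$. By Eq. (6), $A(\Phi_j,\Phi_k)=\delta_{jk}\int\tilde\eta_j$. Bessel's inequality for the scalar product $A$ then yields $\langle V,\Pi V\rangle\ge\sum_j|\int\tilde\eta_jV_j|^2/\int\tilde\eta_j$ for every $V$. This means

$$
K\le\bigoplus_jK[1-\tilde\eta_j,\tilde\eta_j],\qquad\int(1-\tilde\eta_j)\,dx=\frac{(cw)_j}{w_j}.\tag{9}
$$

### 2.3 Transmission phases

To turn these inequalities into statements about $S$, consider the operator $-i\,d/dx-\omega K$ with the boundary conditions $V_j(\tau_j)=e^{i\vartheta_j}V_j(0)$. For real twists $\vartheta_j$ and any bounded self-adjoint $K$, it is self-adjoint and has discrete spectrum. We label its eigenvalues $\dots\le E_0\le E_1\le\dots$ continuously in $K$ and the twists [15]. The labels are fixed by taking $E_1$ to be the lowest positive eigenvalue when $K=0$ and all $\vartheta_j\in(0,2\pi)$.

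Let $N$ be the largest $n$ with $E_n\le0$. We use three properties.

1. Every $E_n$ is nonincreasing in $K$, by the Hellmann–Feynman formula. Hence $N$ is nondecreasing in $K$.
2. $N$ is the net number of eigenvalues which have crossed zero downward. It is therefore additive for uncoupled channels.
3. If $K$ is multiplication by real functions $k_j(x)$, the eigenvalues are $(\vartheta_j-\omega\int k_j+2\pi l)/\tau_j$ with integer $l$. Raising one twist by $2\pi$ turns $E_n$ into $E_{n+1}$. By continuity, this shift rule holds for every $K$.

If $e^{i\vartheta}$ is an eigenvalue of $S$, there is a zero mode at the common twist $\vartheta$. By the shift rule, every eigenvalue of $S$ can be written as $e^{i\theta}$ with $E_n=0$ at the common twist $\theta$ for some $n\in\{1,\dots,M\}$. We call such a number $\theta$ a *phase* of the sample.

For one channel without a bound state, the zero mode is simple and occurs only for $e^{i\vartheta}=S$. The phase is then the unique zero of $E_1(\vartheta)$, and $E_1>0$ for $\vartheta>\theta$. It is the usual transmission phase: it vanishes as $\omega\to0$ and varies continuously as long as no bound state is met.

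### 2.4 The dynamic response

The results involve one function $\Theta(\phi,\psi)$ of two positive arguments. Let $m=\lceil\psi/\pi\rceil$, and determine $\chi\in(0,\pi]$ and $\delta\in[0,\pi/2)$ from

$$
\sin\chi=m\sin\delta,\qquad\chi-m\delta=\psi-(m-1)\pi .\tag{10}
$$

There is exactly one solution. Indeed, $F_m(\chi)=\chi-m\arcsin(m^{-1}\sin\chi)$ rises from $0$ to $\pi$ on $[0,\pi]$. Its derivative $1-\cos\chi/\cos\delta$ is positive wherever $F_m>0$.

With $\operatorname{arccot}$ taking values in $(0,\pi)$, we define

$$
\Theta(\phi,\psi)=\begin{cases}2\pi(m-1)+2\operatorname{arccot}\Big[\cot\chi+\dfrac1m\Big(\cot\dfrac{\phi}{2m}-\cot\delta\Big)\Big],&\phi<2m\delta,\\[2mm]\phi+2\psi,&\phi\ge2m\delta,\end{cases}\tag{11}
$$

and $\Theta(\phi,0)=\phi$. This function is continuous, since the two lines agree at $\phi=2m\delta$ and $\delta\to0$ where $m$ jumps. For $m=1$ one has $\delta=\pi-\chi=(\pi-\psi)/2$, and therefore

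$$
\cot\frac\Theta2=\cot\frac\phi2-2\tan\frac\psi2\qquad(\phi+\psi\le\pi).\tag{12}
$$

**One channel.** *For an edge channel with dwell time $\tau$ and capacitance $C_\mu=\sigma c>0$ to a gate, the set of possible phases at any frequency is exactly the interval*

$$
\omega c\;\le\;\theta\;\le\;\Theta\Big(\omega c,\frac{\omega(\tau-c)}2\Big).\tag{13}
$$

**Any number of channels.** We may assume that the matrix $c$ is irreducible, since uncoupled groups can be treated separately. Let $\lambda_-$ be its smallest eigenvalue, and let $\lambda_+$ be the largest eigenvalue of the matrix $(|c_{jk}|)$. *At any frequency, every phase of the sample obeys*

$$
\omega\lambda_-\;\le\;\theta\;\le\;\max_j\Theta\Big(\omega\lambda_+,\frac{\omega(\tau_j-c_{jj})}2\Big).\tag{14}
$$

*If an eigenvector for the largest eigenvalue $\lambda$ of $c$ separates the channels, then also*

$$
\theta\le\max_j\Theta\Big(\omega\lambda,\frac{\omega(\tau_j-\lambda)}2\Big).\tag{15}
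$$

The upper bounds rest on the following property of the reference system, which is derived in Sec. 2.5:

$$
N\le1+\Big\lfloor\frac{\Theta(\phi,\psi)-\vartheta}{2\pi}\Big\rfloor\quad\text{for }K[\gamma,\eta],\qquad\phi=\omega\!\int\!\gamma\,dx,\quad2\psi=\omega\!\int\!\eta\,dx .\tag{16}
$$

For the upper bound in (14), take for $w$ the positive Perron eigenvector of $(|c_{jk}|)$. Then $\int(\gamma_j+f_j)=\lambda_+$ and $\int\eta_j=\tau_j-c_{jj}$. At a common twist above the bound, Eqs. (8) and (16) give $N\le0$. Thus $E_1>0$, and this twist is not a phase. Equation (15) follows in the same way from Eq. (9).

For the lower bound, note that the off-diagonal elements of $c$ are nonpositive. Hence $\lambda_-$ has a positive eigenvector $w$, for which $\int(\gamma_j-f_j)=\lambda_-$ on every channel. Equation (8) and properties 1 and 3 give $E_M<0$ at any common twist below $\omega\lambda_-$.

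For $M=1$, Eq. (14) reduces to the inequalities (13). It remains to prove (16) and to show that the interval (13) is filled.

### 2.5 The optimal gate

By the shift rule, Eq. (16) says that $E_1>0$ for $\vartheta>\Theta$. Put $\Lambda=\phi+2\psi$. Since $K[\gamma,\eta]\le\gamma+\eta$, we know that $E_1>0$ for $\vartheta>\Lambda$. This settles the cases $\psi=0$ and $\phi\ge2m\delta$. We now assume $\kappa\equiv\phi/2m<\delta$.

**Solution for a given profile.** Introduce $y=\omega\int_0^x(\gamma+\eta)$ and $p=\eta/(\gamma+\eta)$. Stretches without capacitance drop out, and Eq. (1) becomes

$$
\frac{dV}{dy}=i(V-pg),\qquad\int_0^\Lambda p\,(V-g)\,dy=0,\tag{17}
$$

with $0\le p\le1$ and $\int p\,dy=2\psi$. Define

$$
a=\int p\,e^{-iy}dy,\qquad b=2\psi-\frac12\iint p(y)p(y')\sin|y-y'|\,dy\,dy' .
$$

The first equation in (17) has the general solution

$$
V=e^{iy}\Big[V_0-\frac{ig}2\int\operatorname{sgn}(y-y')\,p(y')\,e^{-iy'}dy'\Big],
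$$

and the second requires $gb=V_0a^*$. A bound state can thus exist only if $a=b=0$. For $a\ne0$ we choose $V_0=b$ and $g=a^*$ and find

$$
\theta=\Lambda-2\operatorname{arccot}\frac{2b}{|a|^2}.\tag{18}
$$

To check the branch, multiply the rank-one term $-\eta g$ in Eq. (7) by $s\in(0,1]$. This replaces $2\psi$ by $2\psi/s$ in $b$. No bound state appears, and for $s\to0$ Eq. (18) tends to the phase $\Lambda$ of the local model, as it must.

**Existence of an optimal profile.** By Eq. (10),

$$
\Lambda=2\pi(m-1)+2\chi',\qquad\chi'=\chi-m(\delta-\kappa)\in(0,\chi).
$$

The inequality $F_m(\chi')<F_m(\chi)=\chi'-m\kappa$ implies $\sin\chi'>m\sin\kappa$.

The interval $[0,\Lambda]$ covers the unit circle at most $m$ times, and $1-p$ has total weight $2m\kappa$. Concentrating this weight on one arc shows that $|\int(1-p)e^{-iy}dy|\le2m\sin\kappa$. Hence $|a|\ge2\sin\chi'-2m\sin\kappa>0$ for every profile.

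The profiles form a weakly compact convex set on which $a$ and $b$ are continuous. The phase (18) therefore has a maximum. We must show that it equals $\Theta$.

**Conditions at the maximum.** The quadratic form of the reference system is $\min_g\int[(1-p)|V|^2+p|V-g|^2]\,dy$. By Eq. (2), a variation $\dot p$ changes the phase according to

$$
|V(0)|^2\,\dot\theta=\int\dot p\,\big(|V-g|^2-|V|^2\big)\,dy .
$$

Choose the overall phase of $V=X+iY$ such that $g>0$. The bracket is then $g^2-2gX$. Since $\int p$ is fixed, there is a level $\xi$ such that an optimal profile has $p=1$ where $X<\xi$ and $p=0$ where $X>\xi$.

Equation (17) now reads $X'=-Y$, $Y'=X-pg$. It conserves $Y^2/2+P(X)$, with the strictly convex function

$$
P(X)=X^2/2+g\max(\xi-X,0).
$$

The set where $X=\xi$ does not spoil this, since $Y=0$ almost everywhere on it.

That set in fact has measure zero. Otherwise $Y'=0$ almost everywhere on it as well, so that $\xi=pg\in[0,g]$ and $\xi$ is the minimum of $P$. The conservation law would make $V$ constant. Equation (17) would then give $V=g$ and $p=1$, contrary to $\phi>0$.

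Thus $p$ takes only the values $0$ and $1$, and both occur. The point $V$ moves counterclockwise along a closed curve made of two circular arcs. The *floating arc* lies left of the line $X=\xi$ and is centered at $g$. The *gate arc* lies right of this line and is centered at $0$.

Scale $V$ so that the floating arc has radius one, and write the two corners as

$$
g+e^{\pm i\hat\delta}=Re^{\pm i\hat\kappa},\qquad0<\hat\kappa<\hat\delta<\pi .\tag{19}
$$

A full floating arc takes a length $2\pi-2\hat\delta$ of the $y$ axis. A full gate arc takes a length $2\hat\kappa$ and displaces $V$ by $2i\sin\hat\delta$.

**Neutrality fixes the orbit.** The second equation in (17) says that the displacements along all floating arcs add up to zero. A single floating arc cannot achieve this. Let the first one begin at $g+e^{-i\chi_1}$ and the last one end at $g+e^{i\chi_2}$, where $\chi_{1,2}\in(\hat\delta,2\pi-\hat\delta]$. If $k\ge1$ gate arcs lie between them, neutrality reads

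$$
e^{i\chi_2}-e^{-i\chi_1}=2ik\sin\hat\delta .\tag{20}
$$

It follows that $\chi_1=\chi_2\equiv\hat\chi<\pi$ and $\sin\hat\chi=k\sin\hat\delta$. Together with $\hat\chi>\hat\delta$ this forces $\hat\delta<\pi/2$. The first and last floating arcs are incomplete, so the channel begins and ends on them. Adding the lengths gives

$$
\phi=2k\hat\kappa,\qquad\psi=(k-1)\pi+\hat\chi-k\hat\delta .
$$

Since $0<F_k(\hat\chi)<\pi$, comparison with Eq. (10) yields $k=m$, $\hat\chi=\chi$, $\hat\delta=\delta$ and $\hat\kappa=\kappa$.

The optimal gate is therefore a comb of $m$ fingers of length $\phi/m$. The floating electrode covers the gaps, each of length $2\pi-2\delta$, and two end pieces of length $\chi-\delta$.

**Value of the maximum.** We have $V(\Lambda)=V(0)^*=g+e^{i\chi}$, and Eq. (19) gives $g=\sin\delta\,(\cot\kappa-\cot\delta)$. The angle $\zeta=\arg(g+e^{i\chi})$ is thus the arccotangent in Eq. (11), and $\theta=\Theta$ modulo $2\pi$.

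To identify the branch, regard $\zeta$ and $\kappa=\arg(g+e^{i\delta})$ as functions of $g>0$. Then

$$
\frac{d}{dg}(\zeta-m\kappa)=\sin\chi\,\big(|g+e^{i\delta}|^{-2}-|g+e^{i\chi}|^{-2}\big)<0 .
$$

At $g=0$ one has $\zeta-m\kappa=\chi-m\delta$, so $0<\zeta<\chi'$. Hence $\Theta$ lies in $(\Lambda-2\pi,\Lambda)$, as does the phase (18). The two are equal, which proves Eq. (16).

**Filling the interval.** The value $\Theta$ is also reached for $\phi\ge2m\delta$. Take the comb with fingers of length $2\delta$, and append a gated piece of length $\phi-2m\delta$. This piece changes neither $a$ nor $b$.

Equation (20) with $g=0$ gives $a=0$, so $S=e^{i\Lambda}$. For $\delta>0$, Eq. (18) in the limit $\kappa\to\delta$ shows that $b\ge0$. For $\delta=0$, direct integration gives $b=0$. The deformation by $s$ therefore meets no bound state for $s<1$, and by continuity $\Lambda=\Theta$ is a phase at $s=1$.

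Finally, given $c$ and $\tau$, use the optimal arrangement for $\phi=\omega c$ and any $\psi\in[0,\omega(\tau-c)/2]$. Leave the remainder of the channel without capacitance. All these samples have the prescribed $c$ and $\tau$. As $\Theta$ is continuous, their phases cover the interval (13).

## 3. Examples

### 3.1 Two-terminal devices

**Channel and gate.** The admittance between a channel and its gate is $G=\sigma(1-e^{i\theta})$, or

$$
\frac1G=\frac h{2e^2}\Big(1+i\cot\frac\theta2\Big).
$$

The real part is the known charge relaxation resistance [3]. For $\omega(\tau+c)\le2\pi$, Eqs. (12) and (13) give the exact range of the reactance,

$$
\cot\frac{\omega c}2-2\tan\frac{\omega(\tau-c)}4\;\le\;\frac{2e^2}h\operatorname{Im}\frac1G\;\le\;\cot\frac{\omega c}2 .\tag{21}
$$

In this frequency range the extremal samples do not depend on $\omega$. The right-hand side belongs to local screening. The left-hand side belongs to a gate over the middle of the channel, with one floating electrode covering both ends.

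Expanding $1/G=h/2e^2+i/\omega C_\mu-i\omega L+\dots$, we obtain the exact range of the quantum inductance,

$$
\frac{h^2}{12e^4}\,C_\mu\;\le\;L\;\le\;\frac{h^2}{12e^4}\,(3D-2C_\mu).\tag{22}
$$

A uniform potential corresponds to constant $p$ in Eq. (18) and gives $L=h^2D/12e^4$, the value of Ref. [13]. It is thus not a bound. For $C_\mu\ll D$ the inductance can be almost three times larger.

Two further consequences follow from Eq. (13). First, $\omega c\le\theta\le\omega\tau$. The plasmon phase velocity therefore lies between the bare velocity and its static value for every geometry, as expected in Ref. [9].

Second, the interval (13) is shorter than $2\pi$ for $\psi<\pi$, while for $\psi\ge\pi$ it contains $\Theta(\phi,\pi)=\phi+2\pi$. The static data thus restrict the value of $G$, beyond the unitarity of $S$, if and only if

$$
\omega<\frac{2\pi e^2}{h\,(D-C_\mu)} .\tag{23}
$$

**Corbino disc and Hall bar.** Consider two channels without a gate. Their mutual capacitance is $C_\mu=\sigma c$, and we assume $1/c>1/\tau_1+1/\tau_2$, as for a finite geometrical capacitance. Since $K1=0$, the eigenvalues of $S$ are $1$ and $e^{i\theta}$. Equation (3) gives

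$$
G_{\rm disc}=\frac{e^2}{2h}(1-e^{i\theta}),\qquad G_{\rm bar}=\frac{e^2}{2h}(1+e^{i\theta}).\tag{24}
$$

Suppose that under a static bias some equipotential surface passes between the channels. This holds, for example, if the two edges lie on opposite sides of a mirror plane of the sample. We leave aside the discrete frequencies at which some $\omega\tau_j$ is a multiple of $2\pi$, and put $n_j=\lfloor\omega\tau_j/2\pi\rfloor$.

*The possible admittances of such samples are exactly those given by Eq. (24) with $\theta_-\le\theta\le\theta_+$, where*

$$
\theta_-=2\arctan\omega c,\qquad\theta_+=2\pi(n_1+n_2)+2\operatorname{arccot}\Big[\min\frac12\Big(\cot\frac{\Theta_1}2+\cot\frac{\Theta_2}2\Big)\Big].\tag{25}
$$

Here $\Theta_j=\Theta(\omega c_j,\omega(\tau_j-c_j)/2)$, and the minimum is taken over $0<c_j\le\tau_j$ with $1/c_1+1/c_2=1/c$.

To prove this, write the second eigenvalue of $S$ as $e^{i\vartheta}$ and suppose first that $0<\vartheta<2\pi$. Then $E_n=0$ at the common twist $\vartheta$, with $n\ge1$ because $K\ge0$. We show that $\theta=\vartheta+2\pi(n-1)$ lies in the stated interval.

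*Upper bound.* For any solution of Eq. (1), the changes of $V$ along the two channels are $q$ and $-q$. Let $v_j$ be the mean of $V_j(0)$ and $V_j(\tau_j)$. The boundary conditions with twists $\vartheta_j\in(0,2\pi)$ read

$$
v_1=-\frac{iq}2\cot\frac{\vartheta_1}2,\qquad v_2=\frac{iq}2\cot\frac{\vartheta_2}2 .
$$

A constant may be added to $V$. The number of zero modes is therefore the same at all points of the curve

$$
\cot\frac{\vartheta_1}2+\cot\frac{\vartheta_2}2=2\cot\frac\vartheta2 ,\tag{26}
$$

and by continuity $E_n=0$ along this curve.

If the separating surface has potential $u$ for the voltages $(1,0)$, then $w=(1-u,-u)$ separates the channels. Equation (9) applies with $c_1=c/(1-u)$ and $c_2=c/u$. Section 2.5 shows that $\lfloor\Theta_j/2\pi\rfloor=n_j$, so Eq. (16) gives

$$
n\le n_1+n_2+\#\{j:\vartheta_j\le\Theta_j-2\pi n_j\}
$$

everywhere on the curve. Taking $\vartheta_1$ close to $2\pi$ shows that $n\le n_1+n_2+1$. If equality holds, no point of the curve has $\vartheta_j>\Theta_j-2\pi n_j$ for both $j$, so $2\cot(\vartheta/2)\ge\sum_j\cot(\Theta_j/2)$. In either case $\theta\le\theta_+$.

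*Lower bound.* With $F=K1_1$, the Schwarz inequality gives $K\ge K_-\equiv|F\rangle\langle F|/c$. The integrals of $F$ over the two channels are $\pm c$. Integrating Eq. (1) for the operator $rK_-$, one finds the eigenvalue $(1+ir\omega c)/(1-ir\omega c)$ and no bound state.

If $\vartheta<\theta_-$, some $rK_-$ with $r<1$ has a zero mode at the twist $\vartheta$, whereas $K_-$ has none. Hence $E_1(K)\le E_1(K_-)<0$, which requires $n\ge2$. Thus $\theta\ge\theta_-$ in all cases.

*The case $S=1$.* This value belongs to the arc if $n_1+n_2\ge1$. Otherwise both $\omega\tau_j<2\pi$, and $0\le K\le1$ gives $E_0<0<E_1$ for twists close to $2\pi$. There is then no bound state, so $S$ is continuous in $\omega$. Its second eigenvalue leaves $1$ at small $\omega$ and cannot return, since $0<\theta_-\le\theta_+<2\pi$.

*Attainment.* For two counterpropagating channels with a uniform local capacitance, the voltage difference between facing points is constant. This gives $\theta=\theta_-$. The value $\theta_+$ is obtained by giving each channel the optimal comb for the minimizing $c_j$ and joining the two combs into one floating wall. Neutrality of the wall gives Eq. (26) with $\vartheta_j=\Theta_j$.

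Now let both channels pass first through a coupler of the first kind, scaled by $1-r$, and then through one of the second kind, scaled by $r$. The static data and the separating level $u$ do not depend on $r$, and the two phases add. As $r$ goes from $0$ to $1$, their sum runs from $\theta_-$ to $\theta_+$.

The sum is continuous unless $r\omega\tau_1$ and $r\omega\tau_2$ are simultaneously positive multiples of $2\pi$. If $\tau_1\ne\tau_2$, it exceeds $3\pi$ before this first happens, and the whole circle has been covered. If $\omega\tau_1=\omega\tau_2>2\pi$, we leave a short piece of one channel without capacitance and again obtain the whole circle. This completes the proof.

**Equal dwell times.** For $\tau_1=\tau_2=\tau$ and $\omega\tau<2\pi$, the minimum in Eq. (25) lies at $c_1=c_2=2c$. To see this, put $\kappa=\omega c_j/2$ and $\delta=\pi/2-\omega\tau/4+\kappa/2\le\pi/2$. The derivative of $\cot(\Theta_j/2)$ with respect to $1/\kappa$ is $\kappa^2(\sin^{-2}\kappa-\sin^{-2}\delta)$ for $\kappa<\delta$, and zero otherwise.

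For $\kappa<\delta$, the $\kappa$ derivative of this expression is at most $2\kappa[B(\kappa)-B(\delta)]$, where $B(z)=(1-z\cot z)/\sin^2z$. The function $B$ increases, being the product of $(1-z\cot z)/z^2$ and $(z/\sin z)^2$. Hence $\cot(\Theta_j/2)$ is convex in $1/c_j$, and the exact range is

$$
2\arctan\omega c\;\le\;\theta\;\le\;\Theta\Big(2\omega c,\frac{\omega(\tau-2c)}2\Big).\tag{27}
$$

Both limits equal $2\omega c+O(\omega^3)$ and reproduce the disc and bar admittances of Ref. [1]. Equation (27) therefore gives the full range of the corrections to those formulas. For $\omega\tau>2\pi$, every point of the circles (24) is possible.

### 3.2 Multi-terminal devices

**Sharpness of the general bounds.** The lower end in Eq. (14) is reached for every capacitance matrix of the discrete model. One spreads its geometrical capacitances uniformly along copropagating channels, which gives $S=\exp(i\omega c)$.

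The upper end in Eq. (15) is reached if the dwell times have a common value $\tau\ge\lambda$ and the channels fall into two classes such that only channels of different classes are coupled. Two coupled edges with a gate are the simplest example. The eigenvector $w$ for $\lambda$ then has opposite signs on the two classes, and the eigenvalue equation reads

$$
\lambda=\sum_kc_{jk}+\sum_{k\ne j}l_{jk},\qquad l_{jk}=|c_{jk}|\,\big(1+|w_k/w_j|\big).
$$

Give each channel the optimal comb for the capacitance $\sigma\lambda$. Over a fraction $l_{jk}/\lambda$ of every gated slice of channel $j$, replace the gate by a floating wall shared with channel $k$. Since $l_{jk}l_{kj}/(l_{jk}+l_{kj})=|c_{jk}|$, the sample has the prescribed capacitance matrix.

Furthermore, $l_{jk}w_j+l_{kj}w_k=0$. All walls therefore stay at zero potential for any pattern $V_j(x)=w_jV(x)$. Thus $w$ separates the channels, and $S$ has the eigenvalue $\exp[i\Theta(\omega\lambda,\omega(\tau-\lambda)/2)]$.

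**Hall bar with two gates.** Consider finally the four-terminal bar of Ref. [1] in which each edge is screened only by its own gate. Channel 1 runs from contact 1 past gate 2 to contact 3, and channel 3 returns past gate 4. By gauge invariance, channel 1 emits the voltage $V_2+e^{i\theta_1}(V_1-V_2)$, and the gate currents are

$$
I_2=\sigma(1-e^{i\theta_1})(V_2-V_1),\qquad I_4=\sigma(1-e^{i\theta_3})(V_4-V_3).
$$

If contact 3 is a voltage probe, it takes the voltage emitted by channel 1. The reduced admittances are then

$$
\tilde G_{24}=0,\qquad\tilde G_{42}=-\frac{e^2}h\,(1-e^{i\theta_1})(1-e^{i\theta_3}).\tag{28}
$$

The leading term, $\omega^2(h/e^2)C_{\mu,1}C_{\mu,3}$, is the asymmetry found in Ref. [1]. The phases $\theta_1$ and $\theta_3$ range independently over their intervals (13). Equation (28) thus gives all possible values of this asymmetry at every frequency.

## 4. Conclusion

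We have determined what the static capacitances and densities of states imply for the admittance of a gated edge channel at arbitrary frequency, with the internal charge dynamics fully included. The same has been done for the disc and the bar with separated edges. The bounds hold for every electrostatic environment described by Eq. (5), and every allowed value is realized by an ideal capacitor network. A measured admittance outside these ranges therefore points to physics beyond the model, such as inter-edge scattering, bulk conduction or exchange.

For general coupled channels, Eq. (14) bounds the spectrum of $S$ without any assumption on the geometry. We have not shown that its upper end is optimal in general, and the full set of possible matrices $S$ remains open in that case.
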